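\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\C{\mathbb C}
\def\K{\mathbb K}\def\E{\mathbb E}\def\F{\mathbb F}
\def\Qb{\overline{\mathbb Q}}\def\fE{\mathfrak E}
\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cI{\mathcal I}
\def\cR{\mathcal R}\def\cS{\mathcal S}\def\cT{\mathcal T}
\def\cX{\mathcal X}\def\cY{\mathcal Y}\def\cZ{\mathcal Z}
\def\vec#1{\mathbf{#1}}\def\eps{\varepsilon}
\def\le{\leqslant}\def\ge{\geqslant}
\def\Prob{\mathbf P}\def\Gal{\mathrm{Gal}}\def\Alt{\mathrm{Alt}}
\def\Aut{\mathrm{Aut}}\def\Out{\mathrm{Out}}

\begin{document}

\title[Parametric recurrences and large Galois groups]
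{Zeros of parametric linear recurrence sequences and large Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a non-degenerate specialisation
$a_1(\alpha)f_1(\alpha)^n+\ldots+a_k(\alpha)f_k(\alpha)^n$
of a linear recurrence of rational functions vanishes at the index $n$,
and let $D_\alpha$ be the degree of the Galois closure of $\Q(\alpha)$.
Under a condition on the moduli of the $f_i$, Ostafe and Shparlinski
proved that $n\le\exp(CD_\alpha^4)$. For constant coefficients $a_i$ we find
the true order of magnitude. We always have $n\varphi(n)\le CD_\alpha$, which
is best possible. Unless $\alpha$ comes from a binomial factor of the sum,
we have $n=(\log D_\alpha)^{1+o(1)}$, because the Galois group involves
an alternating group of degree $n^{1-o(1)}$. For arbitrary coefficients
we give a bound that is polynomial in the degree of $\alpha$.
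\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}

Throughout the paper, $k\ge2$ and $a_i,f_i\in\Qb(X)$, $i=1,\ldots,k$, are
nonzero rational functions such that $f_i/f_j$ is non-constant for $i\ne j$.
We put
\begin{equation}\label{eq:Fn}
F_n(X)=\sum_{i=1}^k a_i(X)f_i(X)^n,\qquad n\ge1.
\end{equation}
Let $\fE$ be the set of $\alpha\in\Qb$ which are zeros or poles of some $a_i$
or $f_i$, or for which some $f_i(\alpha)/f_j(\alpha)$, $i\ne j$, is a root of
unity. For $\alpha\notin\fE$, the Skolem--Mahler--Lech theorem shows that
\begin{equation}\label{eq:zero}
F_n(\alpha)=0
\end{equation}
holds for only finitely many $n$. We ask how large these $n$ can be.
Write $d_\alpha=[\Q(\alpha):\Q]$, let $G_\alpha$ be the Galois group of the
Galois closure of $\Q(\alpha)$ over $\Q$, and put $D_\alpha=\#G_\alpha$.

Amoroso, Masser and Zannier~\cite{AMZ} showed that for large $n$ the solutions
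of~\eqref{eq:zero} have bounded height. Building on this, Ostafe and
Shparlinski~\cite[Theorem~2.1]{OS} obtained the effective bound
\begin{equation}\label{eq:OS}
n\le\exp(CD_\alpha^4)
\end{equation}
for all but finitely many $\alpha\notin\fE$. Their hypothesis prevents
three of the $|f_i|$ from agreeing along a curve. For constant coefficients
they indicate the bound $n\le\exp(CD_\alpha)$, see~\cite[Section~8]{OS}.
Specialisations at roots of unity have been studied further
in~\cite{BiLu,DaRo}.

Very recently, proofs of the decidability of the Skolem problem have been
circulated~\cite{Bac,JiHe,Kra}, following the work~\cite{OAI} on Vojta's
conjecture; see~\cite[Appendix~A]{Kra} for concurrent work of Alp\"oge and his
collaborators and of Goel. Combined with~\cite{AMZ} and Northcott's theorem,
they bound $n$ by a computable function of $d_\alpha$. The underlying
inequalities concern points of bounded degree, and we know of no version that is
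uniform enough in the degree to give the results below.

Here we replace~\eqref{eq:OS} by a polynomial bound in general, and by
essentially optimal bounds when the coefficients are constant. In the latter case
the typical zero $n$ turns out to be of size $(\log D_\alpha)^{1+o(1)}$.
This cannot follow from a lower bound on $d_\alpha$ alone, since $d_\alpha=O(n)$.
It requires showing that the conjugates of $\alpha$ generate nearly independent
fields.

\subsection{Our approach}

For constant coefficients, a positive proportion of the conjugates of some
ratio $f_i(\alpha)/f_j(\alpha)$ are exponentially close to $n$th roots of a
fixed number. Quotients of these conjugates give points of a torus which are close
to torsion points. Raising a torsion point to a power coprime to its order is a
Galois conjugation. We exploit this in two determinants and deduce that our
points have nearly maximal degree. Hence subgroups of index $n^{O(1)}$ in the
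Galois group fix very few conjugates. By the classification of finite simple
groups, this forces a large alternating section.

Several ingredients have well-known sources. Interpolation determinants
are due to Laurent~\cite{Lau}, and the simultaneous use of many conjugates goes
back to Wirsing~\cite{Wir}. Powers are played against conjugates
in~\cite{BS,Dob}, and exponentially good approximation by torsion points is
studied by Dimitrov~\cite{Dim}. Amoroso and Masser~\cite{AmMa} relate the
multiplicative rank of conjugates to the size of a Galois extension in the
setting of small heights. The Wronskian argument in Section~\ref{sec:gcd} follows
Corvaja and Zannier~\cite{CZ}.

\section{Main Results}

\subsection{Sequences with constant coefficients}

Let $\cZ$ be the set of $z\in\C$, other than zeros and poles of the $f_i$, at
which $\max_i|f_i(z)|$ is attained for at least three indices $i$. We assume that
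\begin{equation}\label{eq:Z}
\#\cZ<\infty.
\end{equation}
By~\cite[Theorem~2.2]{PaSh}, this holds when all pairs $(f_s/f_r,f_t/f_r)$ are
non-exceptional in the sense of~\cite{OS}. Thus~\eqref{eq:Z} follows from
the hypothesis under which~\eqref{eq:OS} is proved.

Let $z_1,\ldots,z_s$ be the distinct finite zeros and poles of $f_1,\ldots,f_k$,
and write $f_i=c_i\prod_j(X-z_j)^{e_{ij}}$. Then $F_n=\Psi_n(\vec p_n(X))$, where
\[
\Psi_n(\vec U)=\sum_{i=1}^k a_ic_i^n\,U_1^{e_{i1}}\cdots U_s^{e_{is}},
\qquad
\vec p_n(X)=\bigl((X-z_j)^n\bigr)_{j=1}^s.
\]
When the $a_i$ are constant, we call $\alpha$ a {\it binomial zero\/} of $F_n$ if
the Laurent polynomial $\Psi_n$ has a factor $\vec U^{\vec w}-\kappa$, with
$\vec w\in\Z^s\setminus\{\vec0\}$ and $\kappa\in\Qb^*$, which vanishes at
$\vec p_n(\alpha)$. There are no such factors if, for example, $k\ge3$ and
$f_2/f_1,\ldots,f_k/f_1$ are multiplicatively independent modulo constants.

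A {\it section\/} of a group is a quotient of a subgroup. We denote the
alternating group of degree $\ell$ by $\Alt(\ell)$.

\begin{theorem}\label{thm:main}
Let $a_1,\ldots,a_k$ be constant and assume~\eqref{eq:Z}. For every $\eps>0$
there is a constant $C$, depending only on $\eps$ and the $a_i,f_i$, with the
following property. If $n\ge C$ and $\alpha\notin\fE$ is a zero of $F_n$ which
is not binomial, then $G_\alpha$ has a section $\Alt(\ell)$ with
$\ell\ge n^{1-\eps}$, and
\[
\exp(n^{1-\eps})\le D_\alpha\le\exp(Cn\log n).
\]
In particular, $n=(\log D_\alpha)^{1+o(1)}$ as $n\to\infty$.
\end{theorem}

If binomial zeros are included, we obtain the exact order of magnitude.
Here $\varphi$ is the Euler function.

\begin{theorem}\label{thm:all}
Let $a_1,\ldots,a_k$ be constant and assume~\eqref{eq:Z}. There is a constant
$C$, depending only on the $a_i,f_i$, such that every solution of~\eqref{eq:zero}
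with $\alpha\notin\fE$ satisfies
\[
n\varphi(n)\le CD_\alpha.
\]
In particular, $n=O\bigl(\sqrt{D_\alpha\log\log(3D_\alpha)}\bigr)$.
\end{theorem}

For $F_n=X^n-2$ and $\alpha=2^{1/n}$ we have $D_\alpha\le n\varphi(n)$.
So Theorem~\ref{thm:all} is best possible, and binomial zeros have to be excluded
in Theorem~\ref{thm:main}.

As an illustration we take the Cauchy--Mirimanoff polynomials, for which
we refer to~\cite{Beu}.

\begin{cor}\label{cor:CM}
Let $\eps>0$ and let $n$ exceed an effective constant depending only on $\eps$.
Then every irreducible factor of $(X+1)^n-X^n-1$ over $\Q$, other than $X$, $X+1$
and $X^2+X+1$, has a non-solvable Galois group of order at least
$\exp(n^{1-\eps})$.
\end{cor}

\subsection{Sequences with arbitrary coefficients}

For non-constant $a_i$ we do not reach the optimal bound. The next result
improves~\eqref{eq:OS} in its full generality. Its proof is a short application
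of linear forms in logarithms at a well-chosen conjugate.

\begin{theorem}\label{thm:gen}
Assume~\eqref{eq:Z}. There is a constant $C$, depending only on the $a_i,f_i$,
such that every solution of~\eqref{eq:zero} with $\alpha\notin\fE$ satisfies
\[
n\le Cd_\alpha^4\bigl(\log(2d_\alpha)\bigr)^2.
\]
\end{theorem}

\begin{remark}\label{rem:eff}
All three constants $C$ are effective for $\alpha\notin\cZ$, that is, outside the
finite set which is also removed in~\cite{OS}. For $\alpha\in\cZ\setminus\fE$ we
use only the Skolem--Mahler--Lech theorem. Its effective
versions~\cite{Bac,JiHe,Kra} would cover these points too, but we do not rely on
them.
\end{remark}

\subsection{Perfect powers with clustered conjugates}

We regard $\Qb$ as a subfield of $\C$ and write $h$ for the absolute logarithmic
Weil height. For a number field $\K$, the symbol $\Prob_\K$ denotes probability
with respect to a Haar-random $\sigma\in\Gal(\Qb/\K)$. The core of
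Theorem~\ref{thm:main} is the following statement, in which recurrences do not
appear.

\begin{theorem}\label{thm:T}
Let $\K$ be a number field, $A\ge2$ an integer and $\eps>0$. There is an effective
constant $C=C(\K,A,\eps)$ with the following property. Suppose that $n\ge C$,
$\lambda\ge n/A$, $\beta\in\C^*$ and $y\in\Qb^*$ satisfy:
\begin{itemize}
\item[(i)] $h(y)\le A\lambda$ and $C\le[\K(y):\K]\le n^A$;
\item[(ii)] $y$ is an $n$th power in $\E(y)$ for some Galois extension $\E/\K$
of degree at most $n^A$;
\item[(iii)] $\Prob_\K\bigl(|\beta\sigma(y)-1|\le\exp(-\lambda)\bigr)\ge1/A$.
\end{itemize}
Then the Galois group of the Galois closure of $\K(y)/\K$ has a section
$\Alt(\ell)$ with $\ell\ge n^{1-\eps}$.
\end{theorem}

\section{Preliminaries}

As usual, $U\ll V$ means $U=O(V)$. All implied constants are effective, as are
the thresholds behind the words ``large'' and ``tends to infinity''.

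\subsection{Heights, linear forms in logarithms and binomials}

For $\xi\in\Qb^*$ and $T>0$, the definition of the height gives
\begin{equation}\label{eq:Liou}
\Prob_\K\bigl(|\sigma(\xi)|\le\exp(-T)\bigr)\le[\K:\Q]\,h(\xi)/T.
\end{equation}

We use~\cite[Theorem~1.5]{AMZ} in the form given in~\cite[Corollary~3.5]{OS}.

\begin{lemma}\label{lem:AMZ}
There is an effective constant $C$, depending only on the $a_i,f_i$, such that
$h(\alpha)\le C$ whenever~\eqref{eq:zero} holds with $n\ge C$.
\end{lemma}

In particular, $F_n\ne0$ for large $n$, and so its zeros satisfy $d_\alpha\ll n$.

Next we need the theorem of Matveev~\cite{Mat}, see
also~\cite[Theorem~9.4]{BMS}.

\begin{lemma}\label{lem:Mat}
Let $\xi_1,\xi_2$ be nonzero elements of a number field of degree $d$ and let
$1\le b_1,b_2\le B$ be integers. If $\Lambda=\xi_1^{b_1}\xi_2^{b_2}-1\ne0$, then
\[
\log|\Lambda|\ge-Cd^4\log(2d)\,(1+h(\xi_1))(1+h(\xi_2))\log(2B)
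\]
with an effective absolute constant $C$.
\end{lemma}

The following result is due to Schinzel~\cite[Theorem~2]{Sch}.

\begin{lemma}\label{lem:Sch}
Let $\F$ be a number field containing exactly $w$ roots of unity of order dividing
$m$, and let $y\in\F^*$. If $X^m-y$ has an abelian Galois group over $\F$, then
$y^w=\rho^m$ for some $\rho\in\F$.
\end{lemma}

\subsection{Conjugates with two dominant roots}\label{sec:dom}

Assume~\eqref{eq:Z}. The set $\cZ$ is then a finite semialgebraic set defined over
the real algebraic numbers, so its points are algebraic and computable. We fix a
number field $\K$ containing $\cZ$ and the coefficients, zeros and poles of all
$a_i$ and $f_i$.

\begin{lemma}\label{lem:dom}
There is $c>0$, depending only on the $a_i,f_i$, with the following property. If
$n$ is large and $\alpha\notin\fE\cup\cZ$ satisfies~\eqref{eq:zero}, then for some
$i\ne j$ the numbers $\beta=-a_i(\alpha)/a_j(\alpha)$ and
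$\gamma=f_i(\alpha)/f_j(\alpha)$ have heights $O(1)$ and satisfy
\begin{equation}\label{eq:close}
\Prob_\K\bigl(|\sigma(\beta\gamma^n)-1|\le\exp(-cn)\bigr)\ge\frac1{2k^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $q\in\K[X]$ be the monic squarefree polynomial whose roots are the points of
$\cZ$ and the finite zeros and poles of the $a_i,f_i$. Then $q(\alpha)\ne0$.
By Lemma~\ref{lem:AMZ}, the numbers $\alpha$, $q(\alpha)$, $a_i(\alpha)$ and
$f_i(\alpha)$ have bounded height. By~\eqref{eq:Liou}, there is a constant $B$ such
that, with probability at least $1/2$, the point $\sigma(\alpha)$ lies in the
compact set
\[
\{z\in\C:~|z|\le B,\ |q(z)|\ge1/B\}.
\]
On this set the $|a_i|$ are bounded above and away from zero. If $k\ge3$, the
ratio of the third largest of the $|f_i|$ to the largest is continuous and less
than $1$ there, hence at most $\exp(-2c)$ for some $c>0$.

Let $|f_j|$ and $|f_i|$ be the largest and second largest at $\sigma(\alpha)$.
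Dividing $F_n(\sigma(\alpha))=0$ by its $j$th term gives
$|\sigma(\beta\gamma^n)-1|\ll\exp(-2cn)$. It remains to choose the most frequent
pair $(i,j)$.
\end{proof}

\subsection{Common zeros of power sums in function fields}\label{sec:gcd}

\begin{lemma}\label{lem:gcd}
Let $\cC$ be a smooth irreducible projective complex curve and let
$\cS\subseteq\cC$ be finite. Let $v_1,\ldots,v_r$ be $\cS$-units which are
multiplicatively independent modulo constants, and let
$P_1,P_2\in\C[V_1,\ldots,V_r]$ be nonzero and coprime. Suppose that the genus
$\mathfrak g$ of $\cC$, the numbers $r$ and $\#\cS$, and the degrees of all $v_i$
and $P_i$ are at most $B$. Then, for $n$ large in terms of $B$, the functions
$P_i(v_1^n,\ldots,v_r^n)$, $i=1,2$, have $O_B(n^{1-1/(2r+1)})$ common zeros
outside $\cS$.
\end{lemma}

\begin{proof}
Put $M=\lfloor n^{1/(2r+1)}\rfloor$ and consider the $N=\binom{M+r}r$ monomials of
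degree at most $M$ in $v_1^n,\ldots,v_r^n$. They are linearly independent over $\C$.
Indeed, the ratio of two of them has degree at least $n$, whereas in a minimal
linear relation it has degree $O(N^2)=O(M^{2r})$ by the theorem of Brownawell and
Masser~\cite{BrMa}.

Let $\cI$ be the space of polynomials $A_1P_1+A_2P_2$ with $\deg A_iP_i\le M$,
evaluated at $(v_1^n,\ldots,v_r^n)$. With $d_i=\deg P_i$, coprimality shows that
its dimension is
\[
N'=\tbinom{M-d_1+r}r+\tbinom{M-d_2+r}r-\tbinom{M-d_1-d_2+r}r=N-O(M^{r-2}).
\]
For $z\in\cC$ let $o_1(z)<\ldots<o_{N'}(z)$ be the orders at $z$ of the nonzero
elements of $\cI$. Taking the degree of the Wronskian of a basis of $\cI$ gives
\[
\sum_{z\in\cC}\sum_{i=1}^{N'}\bigl(o_i(z)-i+1\bigr)=\binom{N'}2(2\mathfrak g-2).
\]
For $z\notin\cS$ the inner sum is non-negative, and it is at least $N'$ at a common
zero.

For $z\in\cS$, sort the monomials by their order at $z$ and take an echelon basis
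of $\cI$. This shows that $\sum_io_i(z)$ is at least the sum of the orders of $N'$
distinct monomials. Hence it is at least the sum of the orders of all $N$
monomials, minus $O(M^{r-1}n)$. The orders of each monomial sum to zero over $\cS$.
So the number of common zeros is
\[
O\bigl((M^{r-1}n+N^2)/N'\bigr)=O(n/M+M^r),
\]
as required.
\end{proof}

\subsection{Groups whose large subgroups fix few points}

We use the classification of finite simple groups and the following standard facts.

\begin{itemize}
\item[(G1)] The order of a finite subgroup of $\mathrm{GL}_r(\Q)$ is bounded in
terms of $r$, and every prime occurs in it with exponent at most $2r$
(Minkowski, see~\cite[Theorem~1]{Ser}).
\item[(G2)] A non-abelian minimal normal subgroup of a primitive group of degree
$m$ has at most $\log_2m$ simple factors (by the O'Nan--Scott theorem,
see~\cite[Chapter~4]{DiMo}).
\item[(G3)] A simple group $T$ of Lie type of rank $d$ over $\F_q$ satisfies
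$\#\Aut\,T\le q^{O(d^2)}$ and $\#\Out\,T\le q^{O(d)}$. If it acts faithfully on $m$
points, then $q^d\le m^{O(1)}$ (see~\cite[Chapter~5]{KlLi}).
\item[(G4)] If $\ell$ is large in terms of $u$, a subgroup of index at most $\ell^u$
in $\Alt(\ell)$ lies between the pointwise and setwise stabilisers of a set of at
most $u$ letters (see~\cite[Theorem~5.2A]{DiMo}).
\end{itemize}

\begin{lemma}\label{lem:group}
For every integer $A\ge2$ there is an effective constant $B$ such that the
following holds for large $n$. Let a finite group $G$ act linearly on a
$\Q$-vector space and let $\Omega$ be an orbit with $B\le\#\Omega\le n^A$.
Suppose that, for each integer $1\le s\le B$, every subgroup of index at most $n^s$
fixes at most $A^s$ points of $\Omega$, and that these points span a space of
dimension at most $As$.

Then $G$ has a section $\Alt(\ell)$ with $\ell\ge n^{1/B}$. Moreover, there is a set
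$\cY\subseteq\Omega$ with $\ell/2\le\#\cY\le B\ell$ whose setwise stabiliser has index
at most $n^B$.
\end{lemma}

\begin{proof}
All implied constants, and all values of $s$ used below, depend only on $A$. The
constant $B$ is chosen last.

{\it Reduction to a primitive group.\/}
In a maximal chain of blocks of imprimitivity choose consecutive members
$\cB'\subset\cB$ with $\#\cB'\le A^{A+1}<\#\cB$. The setwise stabiliser $G_1$ of
$\cB$ has index at most $n^A$. By hypothesis, the pointwise stabiliser of $\cB$ has
index greater than $n^{A+1}$, so $(\#\cB)!>n$. Let $\Delta$ be the set of translates
of $\cB'$ inside $\cB$. Then $G_1$ induces a primitive group $P$ on $\Delta$, and
$\#\Delta\le n^A$ tends to infinity with $n$. For $\cX\subseteq\Delta$ let $V_\cX$
be the span of the union of the blocks in $\cX$.

We claim that if $s=O(1)$, if $Q\le P$ satisfies $[P:C_P(Q)]\le n^s$, and if
$\cX$ is a $Q$-orbit in $\Delta$, then
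\begin{equation}\label{eq:orb}
\#\cX\le A^{s+2A+1}\qquad\text{and}\qquad\dim V_\cX\le A(s+2A+1).
\end{equation}
Indeed, for $x\in\cX$ the group $C_P(Q)\cap P_x$ fixes every block of $\cX$, and its
preimage has index at most $n^{s+2A}$ in $G$. A further subgroup of bounded index
fixes all elements of any given bounded number of these blocks. Applying the
hypothesis with $s+2A+1$ gives the first inequality, and then the second.

Let $N$ be a minimal normal subgroup of $P$. It is transitive on $\Delta$.

{\it The group $N$ is not abelian.\/}
Suppose that $N\cong\F_p^d$. Then $\#N=\#\Delta$, so the centraliser of a subgroup
generated by $s$ elements of $N$ has index at most $n^{As}$. Taking $s=1$
in this, we see from~\eqref{eq:orb} that $p\ll1$. Hence $d$ tends to infinity.

Fix a $G$-invariant inner product and let $\pi_x$ be the orthogonal projection onto
$V_{\{x\}}$, $x\in\Delta$. The group $P$ acts by conjugation on the span of the
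$\pi_x$, and by primitivity $x\mapsto\pi_x$ is constant or injective. If it were
constant, $\cB$ would span a space of bounded dimension, and~(G1) would bound
$\#\cB$. So it is injective.

Fix $x$, and let $\Xi$ be the set of complex characters of $N$ at which $\pi_x$ has
a nonzero isotypic component. Since $\pi_x$ has trivial stabiliser in $N$, the set
$\Xi$ spans the dual of $N$. For fixed $s$ and large $n$ it therefore contains
$2^s$ characters which are linearly independent over $\F_p$. We can choose $Q\le N$,
generated by $s$ elements, to which these characters have distinct restrictions.
Then the $\pi_{x'}$, $x'\in Qx$, span a space of dimension at least $2^s$. They may
all be viewed as endomorphisms of $V_{Qx}$, so~\eqref{eq:orb} gives $2^s\ll s^2$.
This is false for a suitable $s$.

{\it The simple factors of $N$ are large.\/}
We now have $N=T_1\times\cdots\times T_t$, with all $T_i$ isomorphic to a
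non-abelian simple group $T$, and $t\ll\log n$ by~(G2). No $T_i$ fixes a point,
because it is normal in the transitive group $N$. Hence any product of the $T_i$
acts faithfully on each of its orbits.

Put $j=(A^{2A+2})!+1$. If $t<j$, then $(\#T)^j\ge\#\Delta$. If $t\ge j$, then
$Q=T_1\times\cdots\times T_j$ violates~\eqref{eq:orb} with $s=1$, so
\[
n<[P:C_P(Q)]\le(t\,\#\Aut\,T)^j.
\]
In both cases $\#T$ tends to infinity. We also note that for $Q\le T_1$,
\begin{equation}\label{eq:cent}
[P:C_P(Q)]\le t\cdot\#\Out\,T\cdot[T_1:C_{T_1}(Q)].
\end{equation}

{\it The group $T$ is not of Lie type.\/}
Suppose that $T$ has rank $d$ over a field $\F_q$ of characteristic $p$.
By~(G3), $q^d\le n^{O(1)}$. Fix $s\ge3$. If $d$ is large in terms of $s$, then $T$ is
classical, and we let $\mathrm{SL}_s(q)$ act on its natural module as follows. In
the linear case it acts on an $s$-dimensional subspace and trivially on a
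complement. In the other cases it acts on a dual pair of totally singular
$s$-dimensional subspaces and trivially on the orthogonal complement of their sum.
Let $Q$ be its image in $T_1$.

This action commutes with the pointwise stabiliser of $2s$ suitable vectors or
covectors, which has index $q^{O(ds)}$. By~\eqref{eq:cent},
$[P:C_P(Q)]\le n^{O(s)}$, with an implied constant independent of $s$. Let $\cX$ be
a non-trivial $Q$-orbit. As $\mathrm{SL}_s(q)$ is quasisimple, the group induced on
$\cX$ has order divisible by $p^{s(s-1)/2}$. This group is a quotient of a finite
subgroup of $\mathrm{GL}(V_\cX)$, namely the one induced by the preimage of $Q$ in
$G_1$. Now~(G1) and~\eqref{eq:orb} give $s(s-1)\ll s$, which is false for a suitable
$s$.

Hence $d\ll1$, and so $\#\Aut\,T\le n^{O(1)}$. Then~\eqref{eq:orb} with $Q=T_1$ bounds
$\#T$, a contradiction.

{\it Conclusion.\/}
Thus $T=\Alt(\ell)$ with $\ell$ tending to infinity. The subgroup $Q=\Alt(j)$ of
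$T_1$ has an orbit of size at least $j$. So~\eqref{eq:orb} and~\eqref{eq:cent} give
$2t\ell^j>n$, whence $n\le\ell^{O(1)}$.

By~(G4), the stabiliser in $T_1$ of a point $x\in\Delta$ lies between the pointwise
and setwise stabilisers of a set of $O(1)$ letters, and this set is nonempty. Let
$T'\le T_1$ be the pointwise stabiliser of all but one of these letters. Then the
orbit $T'x$ has size $\ell-O(1)$. It is preserved by
$T'\times(C_P(T_1)\cap P_x)$, whose index in $P$ is at most
$2t\ell^{O(1)}\#\Delta\le n^{O(1)}$. We take for $\cY$ the union of the blocks in
$T'x$.
\end{proof}

\section{Algebraic Points Close to Torsion Points}\label{sec:tors}

\subsection{Patterns}

Fix $m\ge1$ and $B\ge2$. In this section the implied constants depend only on $m$
and $B$, and $n$ is large in terms of them. We consider a point
$\vec x=(x_1,\ldots,x_m)\in(\Qb^*)^m$ with multiplicatively independent coordinates,
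an integer $W$ and real numbers $h_0\ge1$ and $\lambda$, such that
\begin{equation}\label{eq:par}
h(x_j)\le h_0,\qquad\log n\le W\le(\log n)^B,\qquad\lambda\ge h_0n/W.
\end{equation}

Put $\Z_n=\Z/n\Z$ and $\zeta=\exp(2\pi i/n)$, and write
$\zeta^{\vec u}=(\zeta^{u_1},\ldots,\zeta^{u_m})$. We say that
$\sigma\in\Gal(\Qb/\Q)$ has {\it pattern\/} $\vec u\in\Z_n^m$ if
\[
\sigma(x_j)=\zeta^{u_j}\exp(\eta_j),\qquad|\eta_j|\le\exp(-\lambda),\qquad
j=1,\ldots,m.
\]
Each $\sigma$ has at most one pattern. For $\Sigma\subseteq\Z_n^m$ we define
\[
\nu(\Sigma)=\frac1{\varphi(n)}\sum_{t\in\Z_n^*}
\Prob_\Q(\sigma\text{ has a pattern in }t\Sigma).
\]
This is a $\Z_n^*$-invariant measure of total mass at most $1$.

Put $Q=W^{10}$. We call $\Sigma$ {\it separated\/} if no two distinct points of
$\Sigma$ differ, modulo $n$, by an integer vector with all entries less than $Q$ in
absolute value.

\subsection{Separated sets have small measure}

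Below, the {\it degree\/} of a polynomial is its largest partial degree. A finite
subset of $\C^m$ is {\it $L$-independent\/} if every function on it is the
restriction of a polynomial of degree at most $L$. Equivalently, the vectors
\[
\vec v_L(\vec y)=\bigl(y_1^{i_1}\cdots y_m^{i_m}\bigr)_{0\le i_1,\ldots,i_m\le L}
\]
attached to its points $\vec y$ are linearly independent.

\begin{lemma}\label{lem:interp}
If $\Sigma$ is separated and $L=2\lceil4mn/Q\rceil$, then $\zeta^{t\Sigma}$ is
$L$-independent for every $t\in\Z_n^*$.
\end{lemma}

\begin{proof}
By Galois conjugation we may take $t=1$. Put $J=L/2$ and
\[
K(\vec y)=\prod_{j=1}^m\Bigl(\frac{1+y_j+\ldots+y_j^{J-1}}J\Bigr)^2.
\]
Fix $\vec u\in\Sigma$ and represent the differences $\vec u'-\vec u$,
$\vec u'\in\Sigma$, in $[-n/2,n/2]^m$. Each cube $Q\vec b+[-Q/2,Q/2)^m$,
$\vec b\in\Z^m$, contains at most one of them. For that difference, the $j$th factor
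of $K(\zeta^{\vec u'-\vec u})$ has modulus at most $1$, and at most $(4mb_j)^{-2}$ if
$b_j\ne0$. Therefore
\[
\sum_{\vec u'\ne\vec u}|K(\zeta^{\vec u'-\vec u})|
\le\Bigl(1+\frac{\pi^2}{48m^2}\Bigr)^m-1<1.
\]
So the matrix $\bigl(K(\zeta^{\vec u'-\vec u})\bigr)$ is diagonally dominant, hence
invertible. The polynomials $K(\zeta^{-\vec u}\vec y)$ thus span the functions on
$\zeta^\Sigma$.
\end{proof}

\begin{lemma}\label{lem:det}
If $\Sigma$ is separated, then $\nu(\Sigma)\ll W^{-2}$.
\end{lemma}

\begin{proof}
We may assume that $\Sigma$ consists of $S\ge1$ points, each of positive measure.
Let $\cR$ be the set of primes $r\le R=W^5$ not dividing $n$. Then
$\#\cR\ge W^4$, and these primes are distinct modulo $n$. Put
\[
\cX=\{\sigma(\vec x)^r:~\sigma\in\Gal(\Qb/\Q),\ r\in\cR\},
\]
where powers are taken coordinatewise. Let $L$ be as in Lemma~\ref{lem:interp}. Let
$V$ be the complex span of the vectors $\vec v_L(\vec y)$, $\vec y\in\cX$, and put
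$H=\dim V$.

If $\sigma$ has pattern $\vec u$, then for $r\in\cR$ and $L'\le2L+1$ we have, in the
Euclidean norm,
\begin{equation}\label{eq:near}
\|\vec v_{L'}(\sigma(\vec x)^r)-\vec v_{L'}(\zeta^{r\vec u})\|
\le n^{O(1)}\exp(-\lambda)\le\exp(-\lambda/2).
\end{equation}

{\it The first determinant.\/}
By Lemma~\ref{lem:interp}, the matrix with rows $\vec v_L(\zeta^{\vec u})$,
$\vec u\in\Sigma$, has a nonzero $S\times S$ minor $\Delta\in\Z[\zeta]$. Its
conjugates $\Delta_t$, $t\in\Z_n^*$, are the corresponding minors for the rows
$\vec v_L(\zeta^{t\vec u})$. Let $j_t$ be the number of these rows within distance
$\exp(-\lambda/2)$ of $V$.

For each $\vec u\in\Sigma$ there is a unit $t_0$ such that $t_0\vec u$ is a pattern.
By~\eqref{eq:near}, $\vec u$ is counted in $j_{rt_0}$ for every $r\in\cR$. Hence
$\sum_tj_t\ge SW^4$.

Split each of the $j_t$ rows into its orthogonal projection onto $V$ and the
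remainder, and expand $\Delta_t$ by multilinearity. Terms with more than $H$
projections vanish, so Hadamard's inequality gives
\[
\log|\Delta_t|\le O(S\log n)-(j_t-H)\lambda/2.
\]
Since $\prod_t|\Delta_t|\ge1$, averaging over $t$ and using~\eqref{eq:par} yields
\begin{equation}\label{eq:H}
H\ge\frac{SW^4}n-O\Bigl(\frac{S\log n}\lambda\Bigr)\ge\frac{SW^4}{2n}.
\end{equation}

{\it The second determinant.\/}
Choose an $L$-independent set $\cB\subseteq\cX$ with $\#\cB=H$. It contains no
torsion point. We claim that $\zeta^{t\Sigma}\cup\cB$ is $(2L+1)$-independent for
every unit $t$.

Given $\vec y\in\cB$, take an affine linear function $l$ which vanishes at $\vec y$
and nowhere on $\zeta^{t\Sigma}$. Take polynomials $P_1,P_2$ of degree at most $L$
such that $P_1=1/l$ on $\zeta^{t\Sigma}$ and $P_2$ is the indicator function of
$\vec y$ on $\cB$. Then $(1-lP_1)P_2$ is the indicator function of $\vec y$ on
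$\zeta^{t\Sigma}\cup\cB$. Together with Lemma~\ref{lem:interp}, this proves the claim.

Let $\Theta_t$ be a nonzero minor of size $S+H$ of the matrix with rows
$\vec v_{2L+1}(\vec y)$, $\vec y\in\zeta^{t\Sigma}\cup\cB$. For
$\tau\in\Gal(\Qb/\Q)$, let $i(t,\tau)$ be the number of $\vec y\in\cB$ such that the
row of $\tau(\vec y)$ is within $\exp(-\lambda/2)$ of the row of a point of
$\tau(\zeta^{t\Sigma})$.

In $\tau(\Theta_t)$ we subtract from each such row the nearby torsion row, and then
apply Hadamard's inequality. At the finite places we use the ultrametric
inequality. The coordinates of points of $\cB$ have height at most $Rh_0$, so the
product formula gives
\begin{equation}\label{eq:prod}
\lambda\int i(t,\tau)\,d\tau\ll(S+H)\log n+HLRh_0.
\end{equation}

Write $\tau(\zeta)=\zeta^{\chi(\tau)}$. By~\eqref{eq:near}, a point
$\sigma(\vec x)^r\in\cB$ is counted in $i(t,\tau)$ whenever $\tau\sigma$ has a pattern
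in $r^{-1}\chi(\tau)t\Sigma$. For independent uniformly distributed $t$ and $\tau$,
this happens with probability $\nu(\Sigma)$. We now average~\eqref{eq:prod} over $t$
and use~\eqref{eq:par}, \eqref{eq:H} and $L\ll n/Q$. This gives
\[
\nu(\Sigma)\ll\frac{S\log n}{H\lambda}+\frac{\log n}\lambda+\frac{LRh_0}\lambda
\ll\frac{\log n}{W^3}+\frac{W^2}n+\frac{RW}Q\ll W^{-2}.\qedhere
\]
\end{proof}

\subsection{A lower bound for the degree}

\begin{lemma}\label{lem:dense}
If $\Sigma\subseteq\Z_n^m$ is $\Z_n^*$-invariant and $\nu(\Sigma)\ge1/W$, then
\[
\#\Sigma\ge n^m(\log n)^{-O(1)}.
\]
\end{lemma}

\begin{proof}
We use induction on $m$, for all $B$ simultaneously. For a nonzero
$\vec b\in\Z^m$ with all $|b_j|<Q$, put
\[
\Sigma_{\vec b}=\{\vec u\in\Sigma:~\vec u+\vec b\in\Sigma\}.
\]
The points of $\Sigma$ lying in none of these sets form a separated set. By
Lemma~\ref{lem:det}, it has measure at most $1/(2W)$. Hence
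$\nu(\Sigma_{\vec b})\ge2/W'$ for some $\vec b$, where $W'=4W(2Q)^m$.

By invariance, for every unit $t$ the set of $\vec u\in\Sigma$ with
$\vec u+t\vec b\in\Sigma$ has the same measure. Let $\Sigma^*$ be the set of
$\vec u\in\Sigma$ such that $\vec u+t\vec b\in\Sigma$ for at least $\varphi(n)/W'$
units $t$. Then $\Sigma^*$ is invariant, and averaging over $t$ shows that
$\nu(\Sigma^*)\ge1/W'$.

We may assume that $b_m\ne0$. Define $\psi:\Z_n^m\to\Z_n^{m-1}$ by
\[
\psi(\vec u)=(b_mu_j-b_ju_m)_{j<m}.
\]
We have $\psi(\vec b)=\vec0$, and the map $t\mapsto t\vec b$ is at most $Q$-to-one.
Counting the points of $\Sigma$ in the fibres of $\psi$ gives
\[
\#\Sigma\ge\frac{\varphi(n)}{QW'}\,\#\psi(\Sigma^*).
\]
This settles the case $m=1$.

For $m\ge2$, the point $(x_j^{b_m}x_m^{-b_j})_{j<m}$ has multiplicatively independent
coordinates. It satisfies~\eqref{eq:par} with the parameters $2Qh_0$, $W'$,
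$\lambda/2$ and a larger $B$. If $\sigma$ has pattern $\vec u$ for $\vec x$, it has
pattern $\psi(\vec u)$ for the new point. So the invariant set $\psi(\Sigma^*)$ has
measure at least $1/W'$ for the new point, and the induction hypothesis completes
the proof.
\end{proof}

\begin{cor}\label{cor:deg}
If $\Prob_\Q(\sigma\text{ has a pattern})\ge1/W$, then
\[
[\Q(\vec x):\Q]\ge n^{m-1}(\log n)^{-O(1)}.
\]
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:dense} to the set of all unit multiples of patterns, which has
at most $n[\Q(\vec x):\Q]$ elements.
\end{proof}

\section{Proof of Theorem~\ref{thm:T} on Clustered Conjugates}\label{sec:T}

Here the implied constants may depend on $\K$ and $A$. Let $\Omega$ be the set of
conjugates of $y$ over $\K$, and put $G=\Gal(\K(\Omega)/\K)$. Let $\overline\Omega$
be the image of $\Omega$ in the vector space $\K(\Omega)^*\otimes\Q$. We call
$\sigma$ {\it good\/} for $\omega\in\Omega$ if
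$|\beta\sigma(\omega)-1|\le\exp(-\lambda)$. For each $\omega$ this has probability at
least $1/A$.

Given $Am$ elements of $\Omega$, the expected number for which $\sigma$ is good is
at least $m$. So this number is at least $m$ with probability at least $1/(Am)$.
Hence there are $m$ of these elements, say $y_1,\ldots,y_m$, with
\begin{equation}\label{eq:sim}
\Prob_\K(\sigma\text{ is good for all of }y_1,\ldots,y_m)\ge2^{-Am}/(Am).
\end{equation}

\subsection{Sets of small rank are small}\label{sec:gap}

We use a gap argument in the style of Mumford. Among any $2A$ distinct elements of
$\Omega$, choose $y_1,y_2$ as in~\eqref{eq:sim}. Applying~\eqref{eq:Liou} to
$y_1/y_2-1\ne0$ shows that $h(y_1/y_2)\ge c_0\lambda$ for a constant $c_0>0$. In
particular, the fibres of $\Omega\to\overline\Omega$ have fewer than $2A$ elements.

The height defines a norm on the real span of $\overline\Omega$, and
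$\overline\Omega$ lies in the ball of radius $A\lambda$. In dimension $r$, this ball
is covered by $\exp(O(r))$ sets of diameter less than $c_0\lambda$. Therefore a subset
of $\overline\Omega$ spanning a space of dimension $r$ has at most $\exp(O(r))$
elements.

\subsection{Independent conjugates generate large fields}

Fix $m\ge2$ and let $n$ be large in terms of $m$. We claim that among any $Am$
multiplicatively independent elements of $\Omega$ there are $y_1,\ldots,y_m$ with
\begin{equation}\label{eq:big}
[\K(y_1,\ldots,y_m):\K]\ge n^{m-A-3}.
\end{equation}
Choose them as in~\eqref{eq:sim}. Since $\E/\K$ is Galois, (ii) gives
$\gamma_j\in\E(y_j)$ with $\gamma_j^n=y_j$. The numbers $x_j=\gamma_j/\gamma_m$, $j<m$,
are multiplicatively independent. They satisfy~\eqref{eq:par} with $h_0=2A\lambda/n$
and $W=\lceil\log n\rceil$.

If $\sigma$ is good for all $y_j$, then $\sigma(x_j)^n=1+O(\exp(-\lambda))$, so $\sigma$
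has a pattern. By~\eqref{eq:sim} and Corollary~\ref{cor:deg}, applied in dimension
$m-1$, the field $\E(y_1,\ldots,y_m)$ has degree at least $n^{m-5/2}$ over $\Q$. This
implies~\eqref{eq:big}.

\subsection{Conclusion}

Fix $s\ge1$ and put $m=s+A+4$. Suppose that a subgroup of index at most $n^s$ in $G$
fixes $Am$ linearly independent points of $\overline\Omega$. Lift them to $\Omega$.
Any $m$ of the lifts generate a field of degree at most $(2A)^mn^s$ over $\K$, which
contradicts~\eqref{eq:big} for large $n$. So the fixed points of such a subgroup span
a space of dimension $O(s)$. By Section~\ref{sec:gap}, there are at most $\exp(O(s))$
of them.

We also have $C/(2A)\le\#\overline\Omega\le n^A$. Thus, if $C$ is large,
Lemma~\ref{lem:group} applies to $\overline\Omega$, with $A$ replaced by a constant
depending only on $\K$ and $A$. Let $B$, $\ell$ and $\cY$ be as in that lemma.

Now fix any $m\ge2$. Since $\#\cY\ge n^{1/B}/2$, Section~\ref{sec:gap} shows that for
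large $n$ the set $\cY$ contains $Am$ linearly independent points. An $m$-tuple of
lifts of points of $\cY$ has at most $n^B(2AB\ell)^m$ conjugates over $\K$. So
by~\eqref{eq:big},
\[
2AB\ell\ge n^{1-(A+B+3)/m}.
\]
Taking $m>(A+B+3)/\eps$ completes the proof.\qed

\section{Proofs of the Results on Zeros of Recurrence Sequences}

By Remark~\ref{rem:eff}, we may assume that $\alpha\notin\fE\cup\cZ$. We may also
assume that $n$ is large. Let $\K$, $i$, $j$, $\beta$, $\gamma$ and $c$ be as in
Section~\ref{sec:dom}. The implied constants may depend on the functions
in~\eqref{eq:Fn}.

\subsection{Proof of Theorem~\ref{thm:gen}}

If $\beta\gamma^n\ne1$, we apply Lemma~\ref{lem:Mat} to a conjugate provided
by~\eqref{eq:close}. This gives $n\ll d_\alpha^4\log(2d_\alpha)\log(2n)$, which implies
the result.

If $\beta\gamma^n=1$, then $nh(\gamma)=h(\beta)\ll1$. Since $\gamma$ is not a root of
unity, Dobrowolski's theorem~\cite{Dob} gives $h(\gamma)\gg d_\alpha^{-2}$. Hence
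$n\ll d_\alpha^2$.\qed

\subsection{The Kummer part}

From now on the coefficients are constant, so $\beta$ belongs to a fixed finite
subset of $\K^*$. Put
\[
g=f_i/f_j,\qquad y=\gamma^n,\qquad\E=\K(\zeta),\qquad e=[\E(\gamma):\E(y)],
\]
where $\zeta$ is a primitive $n$th root of unity. By Kummer theory, $e$ divides $n$,
the conjugates of $\gamma$ over $\E(y)$ are the numbers $\xi\gamma$ with $\xi^e=1$, and
$\gamma^e\in\E(y)$. We put $n_1=n/e$.

\begin{lemma}\label{lem:Kum}
If $[\K(y):\K]\le d$, then $n_1\ll_d1$.
\end{lemma}

\begin{proof}
We allow the implied constants to depend on $d$, and may assume that $n$ is large in
terms of $d$. The polynomial $X^{n_1}-y$ splits in the abelian extension $\E(y)$ of
$\K(y)$. By Lemma~\ref{lem:Sch}, $y^w=\rho^{n_1}$ with $\rho\in\K(y)$, $w\mid n_1$ and
$w\ll1$. Here $\rho$ is not a root of unity, so
\[
1\ll h(\rho)=we\,h(\gamma)\ll e.
\]
If $\beta y=1$, then $n_1h(\rho)=wh(\beta)\ll1$, and we are done.
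Otherwise~\eqref{eq:close} gives a $\sigma$ with
\[
0<|\beta^w\sigma(\rho)^{n_1}-1|\ll\exp(-cn).
\]
Lemma~\ref{lem:Mat} now yields $n\ll e\log(2n_1)$, that is, $n_1\ll1$.
\end{proof}

Let $\vec w\in\Z^s$ be a primitive vector proportional to the vector of orders of $g$
at $z_1,\ldots,z_s$. Group the terms of $\Psi_n$ according to their exponents modulo
$\Z\vec w$, and take out the greatest common divisor of the groups. This gives
\begin{equation}\label{eq:fact}
\Psi_n=T(\vec U^{\vec w})P(\vec U),\qquad
P=\sum_l\vec U^{\vec w_l}T_l(\vec U^{\vec w}).
\end{equation}
Here $T$ and the $T_l$ are nonzero polynomials of bounded degree over $\K$, the $T_l$
have no common root, and the $\vec w_l$ are bounded and distinct modulo $\Q\vec w$.

\begin{lemma}\label{lem:sym}
There is a constant $\delta>0$ such that, if $P(\vec p_n(\alpha))=0$, then either
$e\ll1$ or $[\E(\gamma):\E]\ll n^{1-\delta}$.
\end{lemma}

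\begin{proof}
Let $\cT$ be the finite set of those elements of $\C^*$ which are critical values of
$g$, or values of $g$ at $z_1,\ldots,z_s,\infty$. We may assume that $e>(\#\cT)^2$.
Then there is $\xi$ with $\xi^e=1$ and $\cT\cap\xi\cT=\emptyset$.

The set of conjugates of $\gamma$ over $\E$ is stable under multiplication by $\xi$.
Hence the curve $g(Y)=\xi g(X)$ has at least $[\E(\gamma):\E]$ points both of whose
coordinates are conjugates of $\alpha$ over $\E$. At these points
\begin{equation}\label{eq:common}
P(\vec p_n(X))=P(\vec p_n(Y))=0.
\end{equation}
The curve has bounded degree, so it suffices to count such points on the smooth
projective model $\cC$ of one component. Both $X$ and $Y$ are non-constant on $\cC$.
Let $\cS$ be the set of zeros and poles of all functions $X-z_a$ and $Y-z_a$,
$1\le a\le s$. Our points lie outside $\cS$.

Let $\Lambda_X$ and $\Lambda_Y$ be the subgroups of $\C(\cC)^*/\C^*$ generated by the
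$X-z_a$ and by the $Y-z_a$, respectively. We claim that every
$\phi\in\Lambda_X\cap\Lambda_Y$ is a rational power of $g=g(X)$, up to a constant.
Indeed, the field $\C(g,\phi)$ lies in both $\C(X)$ and $\C(Y)$. By the choice of $\xi$,
it is unramified over $\C(g)$ outside $g=0,\infty$, and all zeros and poles of $\phi$
lie above these two points. So this field is generated by a root of $g$, and the
claim follows.

The divisors of the generators are bounded vectors in $\Z^\cS$. So the group
$\Lambda_X\Lambda_Y$ has a basis $v_1,\ldots,v_r$ of bounded degree, with $r\le2s$, in
which the generators have bounded exponents. The two functions in~\eqref{eq:common}
thus become Laurent polynomials $P_1,P_2$ of bounded degree in
$v_1^n,\ldots,v_r^n$.

We show that $P_1$ and $P_2$ are coprime. By~\eqref{eq:fact},
\[
P_1=\sum_l\kappa_l\vec V^{\vec m_l}T_l(\kappa\vec V^{\vec m})
\]
with nonzero constants $\kappa,\kappa_l$. Here $\vec m$ is proportional to the exponent
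vector of $g$, and the $\vec m_l$ are distinct modulo $\Q\vec m$. The Newton polytope of
a common irreducible factor is a Minkowski summand of those of $P_1$ and $P_2$. By the
claim, it is a segment parallel to $\vec m$. Such a factor divides every
$T_l(\kappa\vec V^{\vec m})$, which is impossible because the $T_l$ have no common root.

After multiplying $P_1$ and $P_2$ by suitable monomials, we apply
Lemma~\ref{lem:gcd} and obtain the result with $\delta=1/(4s+1)$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:all}}

One of the two factors in~\eqref{eq:fact} vanishes at $\vec p_n(\alpha)$.

Suppose first that $T(\vec p_n(\alpha)^{\vec w})=0$. Then $\alpha$ is a binomial zero,
so only Theorem~\ref{thm:all} is concerned. The number $y$ is an integer power of a
root of $T$ times an element of $\K$. It thus has bounded degree, and
Lemma~\ref{lem:Kum} gives $n_1\ll1$. The Galois closure of $\K(\gamma)/\K$ contains the
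$e$th roots of unity, and $\gamma$ has degree at least $e$ over the extension of $\K$
which they generate. Therefore
\[
D_\alpha\gg e\varphi(e)\ge n\varphi(n)/n_1^2\gg n\varphi(n).
\]

Suppose now that $P(\vec p_n(\alpha))=0$, and let $0<\eps<\delta$. Since
$e\le[\E(\gamma):\E]$, both alternatives of Lemma~\ref{lem:sym} give $n_1\gg n^\delta$.
By Lemma~\ref{lem:Kum}, the degree $[\K(y):\K]$ then tends to infinity with $n$. We also
have
\[
h(y)\ll n,\qquad[\K(y):\K]\ll n,\qquad[\E:\K]\le n,\qquad y=(\gamma^e)^{n_1}.
\]
In view of~\eqref{eq:close}, Theorem~\ref{thm:T} applies with $n_1$ in place of $n$,
with $\lambda=cn$ and with a suitable constant $A$. So the Galois group $G$ of the
Galois closure of $\K(y)/\K$ has a section $\Alt(\ell)$ with $\ell\ge n_1^{1-\eps/2}$.

It remains to show that $e$ is bounded. Since $\E/\K$ is abelian, $\Alt(\ell)$ is also a
section of the normal subgroup of $G$ induced by $\Gal(\Qb/\E)$. The orbits of this
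subgroup on the conjugates of $y$ all have size $[\E(y):\E]$. So it embeds in a product
of symmetric groups of this degree, and hence $\ell\le[\E(y):\E]$. Consequently
\[
[\E(\gamma):\E]\ge e\ell\ge n^{1-\eps/2}.
\]
For large $n$ this rules out the second alternative of Lemma~\ref{lem:sym}. Thus
$e\ll1$, and $\ell\ge n^{1-\eps}$ for large $n$.

Since $G$ is a section of $G_\alpha$, so is $\Alt(\ell)$. We conclude that
\[
\exp(n^{1-\eps})\le\ell!/2\le D_\alpha\le d_\alpha!\le\exp(O(n\log n)).
\]
This proves both theorems.\qed

\subsection{Proof of Corollary~\ref{cor:CM}}

Here $\Psi_n=U_1-U_2-1$ has no binomial factor. The set $\cZ$ consists of the primitive
cube roots of unity, which lie in $\fE$, so the constant in Theorem~\ref{thm:main} is
effective. It remains to find the zeros $\alpha\in\fE\setminus\{0,-1\}$.

For such $\alpha$, the triple $(1,\alpha,-1-\alpha)$ is proportional to a permutation of
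$(1,\xi,-1-\xi)$ for some root of unity $\xi\ne-1$. The equation then gives
$|1+\xi'|^n\le2$ for every conjugate $\xi'$ of $\xi$. For $n\ge3$ this forces $\xi$ to have
order $3$, and so $\alpha^2+\alpha+1=0$.\qed

\section{Comments and Further Questions}

The classification of finite simple groups is not needed for Theorem~\ref{thm:all}.
Applying the bound on fixed points in Section~\ref{sec:T} to the trivial subgroup
already shows that, when $P(\vec p_n(\alpha))=0$, the degree $D_\alpha$ eventually exceeds
every fixed power of $n$.

Our results fall short of a complete answer in three respects. The first is the
factor $n^{\eps}$ in Theorem~\ref{thm:main}.

\begin{question}
Can one take $\ell\gg n$ in Theorem~\ref{thm:main}, so that $\log D_\alpha$ has the exact
order $n\log n$?
\end{question}

With our method this would require $m$ of size $\log n$. The probability
in~\eqref{eq:sim} is then too small for the arguments of Section~\ref{sec:tors}.

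Secondly, we use constant coefficients to cancel $\beta$ in quotients of conjugates.
Otherwise the conjugates of $\gamma$ approximate $n$th roots of different numbers, and
these roots generate too large a field.

\begin{question}
Does Theorem~\ref{thm:all} hold for arbitrary coefficients $a_i\in\Qb(X)$?
\end{question}

Finally, we have not removed the condition~\eqref{eq:Z}. It is needed for
Lemma~\ref{lem:dom}, but without it we know of no source of approximations to torsion
points.

\begin{thebibliography}{99}

\bibitem{AmMa} F. Amoroso and D. Masser, `Lower bounds for the height in Galois
extensions', {\it Bull. London Math. Soc.\/}, {\bf 48} (2016), 1008--1012.

\bibitem{AMZ} F. Amoroso, D. Masser and U. Zannier, `Bounded height in pencils of
finitely generated subgroups', {\it Duke Math. J.\/}, {\bf 166} (2017), 2599--2642.

\bibitem{Bac} F. Baccetti, `The Skolem problem in arbitrary order and positivity for
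simple recurrences', {\it Preprint\/}, 2026, arXiv:2612.33319.

\bibitem{Beu} F. Beukers, `On a sequence of polynomials',
{\it J. Pure Appl. Algebra\/}, {\bf 117/118} (1997), 97--103.

\bibitem{BS} F. Beukers and C. J. Smyth, `Cyclotomic points on curves',
{\it Number Theory for the Millennium, I\/}, A.~K.~Peters, 2002, 67--85.

\bibitem{BiLu} Y. Bilu and F. Luca, `Binary polynomial power sums vanishing at roots
of unity', {\it Acta Arith.\/}, {\bf 198} (2021), 195--217.

\bibitem{BrMa} W. D. Brownawell and D. Masser, `Vanishing sums in function fields',
{\it Math. Proc. Cambridge Philos. Soc.\/}, {\bf 100} (1986), 427--434.

\bibitem{BMS} Y. Bugeaud, M. Mignotte and S. Siksek, `Classical and modular approaches
to exponential Diophantine equations I. Fibonacci and Lucas perfect powers',
{\it Ann. of Math.\/}, {\bf 163} (2006), 969--1018.

\bibitem{CZ} P. Corvaja and U. Zannier, `Some cases of Vojta's conjecture on integral
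points over function fields', {\it J. Algebraic Geom.\/}, {\bf 17} (2008), 295--333.

\bibitem{DaRo} Darsana N and S. S. Rout, `Prime ideal divisors of parametric recurrence
sequences', {\it Preprint\/}, 2026, arXiv:2602.06667.

\bibitem{Dim} V. Dimitrov, `Convergence to the Mahler measure and the distribution of
periodic points for algebraic $\Z^d$-actions', {\it Preprint\/}, 2016.

\bibitem{DiMo} J. D. Dixon and B. Mortimer, {\it Permutation groups\/}, Springer,
New York, 1996.

\bibitem{Dob} E. Dobrowolski, `On a question of Lehmer and the number of irreducible
factors of a polynomial', {\it Acta Arith.\/}, {\bf 34} (1979), 391--401.

\bibitem{JiHe} W. Jian and K. He, `Decidability of the Skolem problem for integer linear
recurrence sequences', {\it Preprint\/}, 2026, arXiv:2612.20482.

\bibitem{KlLi} P. Kleidman and M. Liebeck, {\it The subgroup structure of the finite
classical groups\/}, Cambridge Univ. Press, Cambridge, 1990.

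\bibitem{Kra} A. Kravatskiy, `Decidability of the Skolem problem from Vojta's
conjecture', {\it Preprint\/}, 2026, arXiv:2612.25347.

\bibitem{Lau} M. Laurent, `Linear forms in two logarithms and interpolation
determinants', {\it Acta Arith.\/}, {\bf 66} (1994), 181--199.

\bibitem{Mat} E. M. Matveev, `An explicit lower bound for a homogeneous rational linear
form in the logarithms of algebraic numbers. II', {\it Izv. Math.\/}, {\bf 64} (2000),
1217--1269.

\bibitem{OAI} OpenAI, `Vojta's conjecture and strong Bombieri--Lang',
{\it Preprint\/}, 2026.

\bibitem{OS} A. Ostafe and I. E. Shparlinski, `On the Skolem problem and some related
questions for parametric families of linear recurrence sequences',
{\it Canad. J. Math.\/}, {\bf 74} (2022), 773--792; arXiv:2005.06713.

\bibitem{PaSh} F. Pakovich and I. E. Shparlinski, `Level curves of rational functions and
unimodular points on rational curves', {\it Proc. Amer. Math. Soc.\/}, {\bf 148} (2020),
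1829--1833.

\bibitem{Sch} A. Schinzel, `Abelian binomials, power residues and exponential
congruences', {\it Acta Arith.\/}, {\bf 32} (1977), 245--274.

\bibitem{Ser} J.-P. Serre, `Bounds for the orders of the finite subgroups of $G(k)$',
{\it Group Representation Theory\/}, EPFL Press, Lausanne, 2007, 405--450.

\bibitem{Wir} E. Wirsing, `On approximations of algebraic numbers by algebraic numbers of
bounded degree', {\it Proc. Sympos. Pure Math.\/}, {\bf 20}, Amer. Math. Soc., 1971,
213--247.

\end{thebibliography}
\end{document}
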